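# Lens spaces distinguished by their determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The determinants for conformal scalars and coexact one-forms on every spherical three-manifold are expressed through those of its homogeneous covers and explicit cyclotomic units. For lens spaces whose order $q$ is prime or sufficiently large, the scalar unit is a complete isometry invariant. Either determinant, by itself, distinguishes all lens spaces of a given prime order, and all but $q^{o(1)}$ of those of any given order.

## 1. Introduction.

A functional determinant compresses a spectrum into one number, and one may ask how much geometry survives. Three-dimensional lens spaces are a natural test. They are classified by torsion, [1,2], but this needs twisted fields, since the untwisted torsion sees only the order. They are also classified by the *whole* scalar spectrum: Ikeda and Yamamoto, [3,4], proved that isospectral three-dimensional lens spaces are isometric.

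The determinants have been evaluated many times, e.g. [5–9], and recently, for massive fields on homogeneous quotients, in [10]. The closest work is that of Dowker, [11]. He found that, on inhomogeneous lens spaces of odd prime and certain other orders, the non-identity part of the determinant is essentially a cyclotomic unit. His graph for order 29 displays the equalities forced by isometry. I know of no earlier result on whether other equalities can occur.

Here I first extend his formula to all orders, and to non-cyclic groups. The main purpose is then to show that the unit identifies the lens space. In the cases covered, one number replaces the spectrum in the theorem of [3,4]. The precise statements are labelled (I) to (IV) in sections 4 to 6.

## 2. Space form spectrum.

Let $\Gamma\subset SO(4)$, of order $q$, act freely on the unit $S^3$. As in [11], $j=0$ refers to the scalar operator $\Delta+1$ and $j=1$ to the de Rham Laplacian on coexact one-forms. The eigenvalues are $n^2$, $n\ge1$. An element with rotation angles $\alpha,\beta$ has the traces, [11],

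$$
\chi_n(0)=\frac{\cos n\alpha-\cos n\beta}{\cos\alpha-\cos\beta},\qquad
\chi_n(1)=2\,\frac{\cos\beta\cos n\alpha-\cos\alpha\cos n\beta}{\cos\alpha-\cos\beta}
\tag{1}
$$

on the eigenspaces, limits being taken when necessary. The degeneracies are their averages over $\Gamma$, and the determinants are $\mathcal D_j=e^{-\zeta_j'(0)}$. The two spins are related by

$$
\chi_n(1)=\chi_{n+1}(0)+\chi_{n-1}(0)-2\cos n\alpha-2\cos n\beta .
\tag{2}
$$

Since the action is free, $\alpha$ and $\beta$ both have the order of the element.

The denominator in (1) vanishes exactly for the Clifford translations. These make up the intersections, $\Gamma_+$ and $\Gamma_-$, of $\Gamma$ with the two $SU(2)$ factors. They meet in $\Gamma_0=\Gamma\cap\{\pm1\}$. Let $h$ be the number of remaining elements.

The lens space $L(q;\nu)$, with $\nu$ prime to $q$, has $(\alpha,\beta)=(2\pi a/q,\,2\pi\nu a/q)$, $a$ mod $q$. It is isometric to $L(q;\nu')$ when $\nu'\equiv\pm\nu^{\pm1}$. The orders of $\Gamma_\pm$ are $d_\pm=\gcd(\nu\pm1,q)$, and I call the unordered pair $\{d_+,d_-\}$ the *type*. The unit formula of [11] concerns type $\{1,1\}$.

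## 3. Space form determinants.

Instead of removing only the identity, remove all Clifford translations by forming

$$
R_j=\frac{\mathcal D_j(\Gamma)^{q}\;\mathcal D_j(\Gamma_0)^{|\Gamma_0|}}
{\mathcal D_j(\Gamma_+)^{|\Gamma_+|}\;\mathcal D_j(\Gamma_-)^{|\Gamma_-|}} .
\tag{3}
$$

The three auxiliary quotients are homogeneous, and for their determinants see [5,6,10,11]. For a lens space they depend only on $q$ and the type.

Now $R_j=e^{-Z'(0)}$, where $Z(s)=\sum_{n\ge1}B_n(j)n^{-2s}$ and $B_n(j)$ is the sum of $\chi_n(j)$ over the $h$ non-Clifford elements. By inclusion and exclusion, $B_n(j)$ is an integer combination of degeneracies, hence an integer. By (1) it is even in $n$, has period $q$ and mean zero, and

$$B_0(j)=-2jh,\qquad B_1(0)=h .$$

The Hurwitz function calculation of [11] therefore applies. Write $Z(s)=q^{-2s}\sum_{k=1}^qB_k(j)\zeta_H(2s,k/q)$. The values $\zeta_H(0,x)=\frac12-x$ and $\zeta_H'(0,x)=\log(\Gamma(x)/\sqrt{2\pi})$, with the reflection formula, give

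$$
R_j=\Big(\frac q{2\pi}\Big)^{2jh}\prod_{k=1}^{q-1}\Big(2\sin\frac{\pi k}q\Big)^{B_k(j)} .
\tag{4}
$$

For composite $q$, one sum rule is needed for each divisor $r$. Sum over those $k$ for which $k/q$ has reduced denominator $r$. Both $\cos k\alpha$ and $\cos k\beta$ sum to the Ramanujan sum $c_r(q/\mathrm{ord}\,\gamma)$. Thus $\chi_k(j)$ sums to $-2j\,c_r(q/\mathrm{ord}\,\gamma)$. For such $k$,

$$\epsilon_k=\frac{\sin(\pi k/q)}{\sin(\pi/r)}$$

is a cyclotomic unit. Hence, *on every spherical three-manifold*,

$$
R_0=\prod_{k=1}^{q-1}\epsilon_k^{B_k(0)},\qquad R_1=C\prod_{k=1}^{q-1}\epsilon_k^{B_k(1)},
\tag{5}
$$

where, with $\gamma$ running over the non-Clifford elements,

$$
C=\Big(\frac q{2\pi}\Big)^{2h}\prod_{r\mid q,\ r>1}\Big(2\sin\frac\pi r\Big)^{-2\sum_\gamma c_r(q/\mathrm{ord}\,\gamma)} .
$$

For $L(5;2)$ one has $B_1(0)=-B_2(0)=4$, so $R_0=(47-21\sqrt5)/2$. This agrees with [11], whose ratio is the $q$-th root of mine. For $L(8;3)$, not covered there, (5) gives

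$$\mathcal D_0\big(L(8;3)\big)=(\sqrt2-1)\,\mathcal D_0\big(L(4;1)\big)^{1/2}.$$

## 4. Equal determinants.

Let $L=L(q;\nu)$ and $L'=L(q;\nu')$ have the same $R_j$. When $j=1$, assume also that they have the same type. By (3), this covers any two spaces with the same type and the same $\mathcal D_j$.

Define

$$F_\mu(a)=\frac1{2\cos(2\pi a/q)-2\cos(2\pi\mu a/q)},$$

with the value $0$ if the denominator vanishes. Changing variable in the $\cos n\beta$ term of (1) gives

$$B_n(0)=2\sum_{a\bmod q}\big(F_\nu(a)+F_{\nu^{-1}}(a)\big)\cos\frac{2\pi na}q .$$

Put $(\mu_1,\dots,\mu_4)=(\nu,\nu^{-1},\nu',\nu'^{-1})$, with signs $(\sigma_i)=(1,1,-1,-1)$, and

$$
g_j(a)=\Big(2\cos\frac{2\pi a}q\Big)^j\sum_i\sigma_iF_{\mu_i}(a).
\tag{6}
$$

The difference $\delta_n=B_n(j)-B_n'(j)$ is then $2\sum_ag_j(a)\cos(2\pi na/q)$, and $\delta_0=0$. For $j=1$ this follows from (2), whose cosine terms cancel between spaces of one type.

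By (4), $\prod_k(2-2\cos 2\pi k/q)^{\delta_k}=1$. Galois conjugation allows $k$ to be replaced by $ka$ in the cosine, for any $a$ prime to $q$. Taking logarithms and using $-\log|2\sin\pi x|=\sum_m m^{-1}\cos2\pi mx$, one finds

$$\sum_{m\ge1}g_j(ma)/m=0 .$$

Let $M$ be the set of positive integers all of whose prime factors divide $q$, including $1$. For a Dirichlet character $\chi$ mod $q$, and $s>1$,

$$
\sum_a\bar\chi(a)\sum_{m\ge1}\frac{g_j(ma)}{m^s}=L(s,\chi)\sum_a\bar\chi(a)\sum_{m\in M}\frac{g_j(ma)}{m^s}.
$$

As $s\downarrow1$, the left side tends to zero, while $L(s,\chi)$ has a non-zero or infinite limit. Since $\chi$ is arbitrary,

$$
\sum_{m\in M}\frac{g_j(ma)}m=0\qquad\text{for all $a$ prime to $q$.}
\tag{7}
$$

This reduction is a case of Okada's vanishing criterion, [12], which builds on [13]. The problem is to solve (7).

If $q$ is prime, only $m=1$ contributes, and so $g_0\equiv0$. Then $h=h'$, the types agree, and the scalar spectra agree. By [3], $L$ and $L'$ are isometric.

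Next let $q>4$ be a higher power of a prime $p$, let the types agree, and suppose (7) holds for both spins. The terms with $m>1$ are unchanged by $a\to a+q/p$, so both $g_0(a)$ and $g_1(a)$ are unchanged. But $\cos(2\pi a/q)$ does change, because $2a+q/p\not\equiv0$ mod $q$. Hence $g_0(a)=0$ for $a$ prime to $q$, and (7) reduces to the same equation modulo $q/p$. The descent ends at a prime, or at $4$, where every $F_\mu$ vanishes. Again $g_0\equiv0$ and the spectra agree. Thus:

**(I)** *Among lens spaces of a given prime order, $R_0$ determines the isometry class. For any given prime power order, the type and the pair $(\mathcal D_0,\mathcal D_1)$ determine it.*

## 5. Large orders.

For general $q$ the sines in (4) are multiplicatively dependent, so (7) does not formally imply $g_j=0$. The idea is to continue its left side into a disc, where the terms with $m>1$ can be separated by their order of vanishing.

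Suppose (7) holds for a sequence of non-isometric pairs with $q\to\infty$. Then

$$
\mu_i\not\equiv\pm\mu_l\pmod q,\qquad i\in\{1,2\},\ l\in\{3,4\}.
\tag{8}
$$

For later use I allow (6) to have $N=4$ or $N=8$ terms. Any extra $\mu_i$ are prime to $q$, and their signs are arbitrary.

I pass to subsequences freely. A quantity is *moderate* if it is at most $q^{o(1)}$. It is *negligible*, written $\approx0$, if it is bounded by a fixed negative power of $q$. The number of divisors of $q$, the ratio $q/\varphi(q)$, and $\sum_{m\in M}m^{-s}$ for fixed $s>0$ are all moderate.

Put $\mu_0=1$, and call $n\in\mathbb Z^{N+1}$ a *relation* if $n\cdot\mu\equiv0$ mod $q$. Along a subsequence there is a fixed $\kappa>0$ such that each successive minimum of the lattice of relations is either moderate or greater than $q^\kappa$. Let $V$ be the real span of independent vectors attaining the moderate minima. Then:

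- every relation of length at most $q^\kappa$ lies in $V$;
- there is a moderate integer $t$ such that $tn$ is a relation for every integer vector $n\in V$.

For $t$ one can take the index, in $V\cap\mathbb Z^{N+1}$, of the lattice those vectors generate. In particular the coordinate vector $\mathbf e_0$ is not in $V$.

Call a moderate integer vector $v\in V^\perp$ *regular* if $v_0>0$ and if, for $0\le i<l\le N$, $v_i=\pm v_l$ holds only when $\mathbf e_i\mp\mathbf e_l\in V$. Regular vectors exist. Indeed, $V^\perp$ has a moderate integer basis by Cramer's rule, and only boundedly many hyperplanes must be avoided. The *slopes* are $\rho_i=v_i/v_0$.

Set $Y=q^{\kappa/200}$. For $P\in(\mathbb R/\mathbb Z)^{N+1}$ define

$$
\Phi(P)=\sum_{m\in M,\ m\le Y}\ {\sum_i}'\ \frac{\sigma_i}m\,\frac{(2\cos2\pi mP_0)^j}{2\cos2\pi mP_0-2\cos2\pi mP_i},
\tag{9}
$$

where the dash omits terms with $m(\mu_i+1)\equiv0$ or $m(\mu_i-1)\equiv0$ mod $q$. At $P(a)=a\mu/q$ this is the truncation of (7). Write $\mathrm e(x)=\exp(2\pi\sqrt{-1}\,x)$, and consider

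$$f(u)=\Phi\big(P(a)+\theta v\big),\qquad u=\mathrm e(\theta).$$

To expand $f$, put $z=\mathrm e(a/q)u^{v_0}$ and $Z_i=\mathrm e(\pm a\mu_i/q)u^{|v_i|}$, with the sign of $v_i$. Then

$$
\frac1{z+z^{-1}-Z_i-Z_i^{-1}}=\frac z{(1-zZ_i)(1-z/Z_i)} .
\tag{10}
$$

So $f$ is rational and holomorphic for $|u|<1$, with at worst double poles on the circle. Appendix A deduces the following from (7).

$(*)$ *For each regular $v$ there is an $a$, prime to $q$, for which all Taylor coefficients of $f$ of moderate index are negligible.*

Let $\eta_i=\operatorname{sgn}(1-|\rho_i|)$. If $\eta_i\neq0$, set

$$W_i=(z/Z_i)^{\eta_i}=\omega_iu^{b_i},\qquad |\omega_i|=1,\quad b_i=\big||v_i|-v_0\big| .$$

Such an index is never omitted from (9), since an omission would put one of $\mathbf e_i\pm\mathbf e_0$ in $V$. Expanding (10) for each $m$ gives

$$
f=z^{1-j}\Big[\text{const}+\sum_{\eta_i\ne0}\sigma_i\eta_i\big(W_i+cW_i^2+O(W_i^3)\big)+O(z)\Big].
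\tag{11}
$$

Here $O$ denotes order of vanishing at $u=0$. The constant $c$ is $3/2$ if $j=1$ and $q$ is even, and $1$ otherwise.

Suppose $|\rho_i|=|\rho_l|\ne1$, with $i\in\{1,2\}$ and $l\in\{3,4\}$. Regularity makes $\omega_i/\omega_l$ a $t$-th root of unity, and by (8) it is not $1$. Hence

$$
|\omega_i-\omega_l|\ge 4/t,
\tag{12}
$$

which is not negligible. There are now three cases.

*The slopes can vary.* Suppose $V^\perp$ contains a non-zero moderate integer vector $w$ supported on the indices $1,\dots,4$. Start from regular slopes $\rho$ and move along $\rho+yw$. For $w_i\ne0$, the set $I_i=\{y:|\rho_i+yw_i|\le1\}$ is an interval of length $2/|w_i|$. Let $y_0$ be the greatest right endpoint, and $J$ the set of indices whose intervals end there.

Use the slopes at $y=y_0+1/Q$. For $i\in J$ one has $\eta_i=-1$ and $b_i/v_0=|w_i|/Q$. For any other $i$, the quantity $|\rho_i+yw_i|-1$ either vanishes identically or is, at $y_0$, a non-zero rational of moderate height. A moderate integer $Q$ can therefore be chosen so that the slopes are regular and, with $b=\min_Jb_i$, the number $2b$ is less than $v_0$ and less than every positive $b_i$ with $i\notin J$.

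Put $J_n=\{i\in J:b_i=nb\}$. By $(*)$, the coefficients of $u^b$ and $u^{2b}$ in the bracket of (11) give

$$
\sum_{J_1}\sigma_i\omega_i\approx0,\qquad c\sum_{J_1}\sigma_i\omega_i^2+\sum_{J_2}\sigma_i\omega_i\approx0 .
\tag{13}
$$

The first relation shows that $J_1$ is not a single index, nor, by (12), a pair with opposite signs. If $J_1$ contained all four indices, (13) would give $(\omega_1-\omega_3)(\omega_1-\omega_4)\approx0$, again against (12).

So, exchanging the two pairs if necessary, $J_1$ consists of $1,2$ and at most one other index. Solving the first relation for $\omega_1+\omega_2$ and squaring gives $\sum_{J_1}\sigma_i\omega_i^2\approx-2\omega_1\omega_2$. Since $c\ge1$, the second relation forces $J_2=\{3,4\}$.

Thus $J$ must contain all four indices, with $I_1=I_2$ and with $I_3=I_4$ equal to the right half of $I_1$. Now repeat the argument with $-w$. The new $J$ is $\{1,2\}$, a contradiction. This case is therefore impossible, for either value of $N$.

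*The slopes are fixed and not all $\pm1$.* Take $N=4$. By the previous case, $V^\perp$ is a line, spanned by a regular $v$. Since $v_i\mathbf e_0-v_0\mathbf e_i\in V$, one has $tv_i\equiv tv_0\mu_i$, and so $t^2v_1v_2\equiv t^2v_0^2$ mod $q$. Both sides are moderate, so they are equal. Hence $\rho_1\rho_2=1$, and likewise $\rho_3\rho_4=1$.

For $0<x<1$ one has $1-x<\min(1,\,x^{-1}-1)$. The least positive $b_i$ is therefore below $v_0$. It is attained by at most one index from each pair, and only with $|\rho_i|<1$. The corresponding coefficient in (11) is $\pm\omega_i$ or $\omega_i-\omega_l$. Neither is negligible, which contradicts $(*)$.

*The slopes are all $\pm1$.* Here (11) gives nothing. Appendix B excludes this case by evaluating (7) close to a pole.

No sequence of counterexamples exists, and therefore:

**(II)** *There is an absolute constant $q_0$ such that, for every $q\ge q_0$, lens spaces of order $q$ with the same unit $R_0$ are isometric. So are those with the same type and the same value of either $\mathcal D_0$ or $\mathcal D_1$.*

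## 6. Return to the homogeneous factors.

It remains to compare determinants of spaces of different types, for which the homogeneous factors in (3) do not cancel.

For prime $q$, this only means comparing $L(q;1)$ with an inhomogeneous $L(q;\nu)$. By (1), the scalar degeneracies, summed against $e^{-n\tau}$, give

$$\frac{\sinh\tau}{2q}\sum_aX_aX_{\nu a},\qquad X_a=\frac1{\cosh\tau-\cos(2\pi a/q)} .$$

The value for $\nu=1$ exceeds this by

$$H(\tau)=\frac{\sinh\tau}{4q}\sum_a(X_a-X_{\nu a})^2>0 .$$

By (2), the excess for $j=1$ is $2\cosh\tau\,H(\tau)$. Since $H$ is $O(\tau)$ at zero and $O(e^{-3\tau})$ at infinity, a Mellin transform gives

$$\log\frac{\mathcal D_j(L(q;\nu))}{\mathcal D_j(L(q;1))}=2\int_0^\infty(2\cosh\tau)^jH(\tau)\frac{d\tau}\tau>0 .$$

Together with section 4, this proves:

**(III)** *Lens spaces of the same prime order are isometric if they have the same $\mathcal D_0$, or the same $\mathcal D_1$.*

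For general $q$, call $\nu$ *exceptional* if $L=L(q;\nu)$ shares its $\mathcal D_j$ with a non-isometric $L'$ of order $q$. Suppose that, for some $\varepsilon>0$ and arbitrarily large $q$, there are more than $q^\varepsilon$ exceptional $\nu$. Choose a partner $L'$ for each. The number of types is moderate, so there is a family of $q^{\varepsilon/2}$ pairs in which the type of $L$ is fixed and so is that of $L'$.

Fix one pair $(\tilde L,\tilde L')$ in this family. For any other, (3) gives

$$R_j(L)/R_j(\tilde L)=R_j(L')/R_j(\tilde L').$$

Each quotient compares spaces of one type. The derivation in section 4 therefore yields (7) with $N=8$, where $\mu_5,\dots,\mu_8$ belong to the fixed pair.

Consider relations supported on the indices $0,1,5,\dots,8$, with $n_1\neq0$ and length at most $T=q^{\varepsilon/20}$. There are $O(T^6)$ possible coefficient vectors, and each is satisfied by at most $T$ residues $\nu$. Since $T^7=o(q^{\varepsilon/2})$, some member of the family has no such relation.

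For this member, $V$ contains no vector with that support and $n_1\neq0$. Otherwise Cramer's rule and multiplication by $t$ would produce a moderate relation of the excluded kind. Hence

$$\mathbf e_1\notin V+\operatorname{span}(\mathbf e_0,\mathbf e_5,\dots,\mathbf e_8).$$

There is consequently a moderate integer vector $w$ orthogonal to this sum, with $w_1\ne0$. That is the first case of section 5, which is impossible. Therefore:

**(IV)** *For either $j$ and every $\varepsilon>0$, all but $O_\varepsilon(q^\varepsilon)$ of the lens spaces of order $q$ are determined, among all lens spaces of that order, by $\mathcal D_j$ alone.*

For comparison, there are at least $\varphi(q)/4$ isometry classes of order $q$.

## 7. Discussion.

Equation (5) removes the restrictions on the group in [11]. Statements (I) to (IV) show that the resulting unit carries the geometry. In particular, for every prime order, the coincidences due to isometry are the only ones.

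The same conclusions hold for the ordinary Laplacian. With trivial coefficients, the Cheeger–Müller theorem, [14,15], reads $\det'\Delta=2\pi^2q^{-2}\mathcal D_1^{1/2}$ on a lens space. So $\det'\Delta$ can replace $\mathcal D_1$ in all four statements.

Two matters are left open. I have not extracted a value for $q_0$, so (II) leaves finitely many composite orders undecided. Nor have I shown that the exceptional set in (IV) is empty. For large $q$ it can arise only between different types, and excluding it would seem to need transcendence information about the homogeneous factors.

## Appendix A

This appendix proves $(*)$. Let $\langle\ \rangle$ denote the average over $a$ prime to $q$, and $\|x\|$ the distance to the nearest integer. If $l\not\equiv0$ mod $q$, then $la/q$ runs uniformly over the reduced fractions with some denominator $r>1$ dividing $q$. Hence

$$
\big\langle\|la/q\|^{-2/3}\big\rangle=O\big(q/\varphi(q)\big),\qquad |\langle\mathrm e(la/q)\rangle|\le1/\varphi(r).
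\tag{14}
$$

The denominators in (6) and (9) factorise as

$$
2\cos2\pi x-2\cos2\pi y=4\sin\pi(y+x)\sin\pi(y-x).
\tag{15}
$$

By (14) and Cauchy–Schwarz, $\langle|g_j(ma)|^{1/3}\rangle$ is moderate, uniformly in $m$. By (7), $\Phi(P(a))$ is minus the tail of the series, so

$$\big\langle|\Phi(P(a))|^{1/3}\big\rangle\le q^{o(1)}\sum_{m\in M,\ m>Y}m^{-1/3}\le Y^{-1/6}q^{o(1)} .$$

To smooth out the poles, let $\ell(P)$ be the least $\|m(P_i\pm P_0)\|$ among the terms retained in (9), and put

$$\psi=\min\big(1,\ |\Phi|+(Y\ell)^{-1}\big).$$

This equals $1$ where $\ell\le1/Y$. Where $\ell>1/(2Y)$, differentiation of (9) gives $\nabla\Phi=O(Y^4)$. Also $\ell$ has Lipschitz constant $O(Y)$. Thus $\psi$ has Lipschitz constant $O(Y^4)$ on the whole torus.

There are at most $Y^{1/2}q^{o(1)}$ members of $M$ up to $Y$. Since $\psi\le|\Phi|^{1/3}+(Y\ell)^{-2/3}$, (14) gives

$$
\langle\psi(P(a))\rangle\le Y^{-1/6}q^{o(1)}.
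\tag{16}
$$

Next, this average is almost unchanged by the shift $P\to P+\theta v$. Replace $\psi$ by its Fejér mean of degree $\lfloor Y^5\rfloor$ in each variable, with uniform error $O(Y^{-1}\log Y)$. There are $O(Y^{45})$ Fourier modes $n$, each with coefficient at most $1$ in modulus.

The modes in $V$ are invariant under the shift. For $n\notin V$, let $r$ be the additive order of $n\cdot\mu$ mod $q$. Then $rn$ is a relation outside $V$, so $r>q^\kappa/|n|\ge Y^{100}$. By (14), these modes contribute at most $Y^{-55}q^{o(1)}$ in total, with or without the shift.

Hence (16) holds for $\psi(P(a)+\theta v)$, uniformly in $\theta$. Integrating over $\theta$, one finds an $a$ for which

$$\int_0^1\min(1,|f|)\,d\theta\le Y^{-1/6}q^{o(1)} .$$

The integral $\int_0^1|f|^{1/3}d\theta$ is moderate. To see this, apply (15) to each term. A sine that varies with $\theta$ has a fixed finite mean of $|\sin|^{-2/3}$. A sine that does not vary has, by regularity, the form $\sin(\pi k/t)$ with $t\nmid k$, so its modulus is at least $2/t$.

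Writing $|f|=\min(1,|f|)\max(1,|f|)$, Hölder's inequality now gives

$$\int_0^1|f|^{1/6}d\theta\le Y^{-1/36}q^{o(1)} .$$

The last step is the standard coefficient estimate for Hardy spaces, [16]. The poles of $f$ are at worst double, so $f\in H^{1/6}$, and $|f|^{1/6}$ is bounded by the Poisson integral of its boundary values. Therefore

$$|f(u)|\le(1-|u|)^{-6}\,Y^{-1/6}q^{o(1)}.$$

Cauchy's inequality on $|u|=1-1/(n+2)$ bounds the coefficient of $u^n$ by $(n+2)^6Y^{-1/6}q^{o(1)}$. This is negligible for moderate $n$.

## Appendix B

Here $N=4$ and all slopes are $\pm1$. After changing the signs of $\nu$ and $\nu'$ if necessary, $t(\mu_i-1)\equiv0$ mod $q$ for all $i$. By (15), $|g_j|\le q^{1+o(1)}$ everywhere.

Let $r$ and $r'$ be the additive orders of $\nu-1$ and $\nu'-1$ mod $q$, labelled so that $r\ge r'$. Both divide $t$. By (8), $r\geq2$, and $r=r'=2$ is impossible. Since $d_+d_-\le2q$, the larger member of the type of $L$ is $q/r$, and similarly for $L'$. So for $j=1$, when the types agree, $r=r'\ge3$.

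Choose $a$ prime to $q$ such that

$$\frac{(\nu-1)a}q\equiv-\frac1r\pmod 1,\qquad \frac aq=\frac1{2r}+\xi,\quad0<\xi\le q^{-9/10}.$$

These conditions confine $a$ to one reduced class mod $r$ in an interval of length $q^{1/10}$. Inclusion and exclusion gives at least $q^{1/10}\varphi(q)/(rq)-q^{o(1)}>0$ choices.

For $m\le q^{1/2}$, put $\theta_i=m(\mu_i-1)a/q$, which is a multiple of $1/t$. If $\theta_i$ is an integer, then $F_{\mu_i}(ma)=0$. Otherwise, by (15),

$$F_{\mu_i}(ma)=\frac1{4\sin\pi\theta_i\,\sin\pi(\theta_i+m/r+2m\xi)} .$$

This is $O(t^2)$ unless $\theta_i\equiv\theta_1\equiv-m/r$. Hence

$$g_j(ma)=-\frac{E_mK_m}{8\pi m\xi}+O(t^2),\qquad K_m=\frac{(2\cos\pi m/r)^j}{\sin(\pi m/r)},$$

with $K_m=0$ when $r\mid m$. Here $E_m$ is the sum of those $\sigma_i$ for which $m(\mu_i-\mu_1)\equiv0$ mod $q$.

The terms of (7) with $m>q^{1/2}$ total at most $q^{3/4+o(1)}$. Multiplying (7) by $\xi$ therefore gives

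$$
S=\sum_{m\in M,\ m\le q^{1/2}}\frac{E_mK_m}{m^2}\longrightarrow0 .
\tag{17}
$$

On the other hand, $-1\le E_m\le2$, and $E_1\ge1$ by (8). Also $K_1\ge1$ and $|K_m|\le K_1$. If $r\ge4$, then $0\le K_2\le K_1/\sqrt2$, so

$$S\ge K_1\Big(1-\frac1{4\sqrt2}-2\Big(\frac{\pi^2}6-\frac54\Big)\Big)>0.03 .$$

If $r=2$ or $3$, each $\mu_i-\mu_1$ has additive order $1$ or a multiple of $r$. Then $E_m=E_1$ whenever $r\nmid m$, and $S\ge2-\pi^2/6$. Both bounds contradict (17).
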